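\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\id}{\mathrm{id}}
\newcommand{\trace}{\mathrm{tr}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\alb}{\mathbb{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sem}{\mathsf{s}}
\newcommand{\subo}{_{\bar 0}}
\newcommand{\subuno}{_{\bar 1}}
\newcommand{\Cl}{\mathfrak{Cl}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Josp}{\mathrm{Josp}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
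\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[From the Albert algebra to a new Jordan superalgebra]%
{From the Albert algebra to a new exceptional simple Jordan superalgebra via tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Jordan superalgebras with nonzero odd part obtained by semisimplification from the Albert algebra and an automorphism of order $p$ are determined in every characteristic $p>2$. Four of them are exceptional: Kac's superalgebra ($p=5$), two superalgebras of Shestakov ($p=3$), and a simple superalgebra of dimension $(8|8)$ ($p=3$).

The last one is missing from the Racine--Zelmanov classification of the simple Jordan superalgebras with semisimple even part. An independent proof of the amended classification is given.

Conversely, no other finite-dimensional exceptional simple Jordan superalgebra with nonzero odd part embeds in the semisimplification of a Jordan algebra, of any dimension.
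\end{abstract}

\maketitle

\section{Introduction}

In \cite{EEK}, Elduque, Etingof and Kannan found an automorphism of order $5$ of the Albert algebra $\alb$, in characteristic $5$, for which $\alb$ semisimplifies to Kac's Jordan superalgebra $K_{10}$. This accounts for McCrimmon's observation \cite{McC05} that $K_{10}$ has degree $3$ in that characteristic. The method is due to Kannan \cite{Kan24}, who applied it to Lie algebras. Daza-Garc\'{\i}a, Elduque and Sayin \cite{DES} had used it to get Shestakov's alternative superalgebras $B(1,2)$ and $B(4,2)$ \cite{She97} from the octonions in characteristic $3$.

The theorem of \cite{EEK} concerns one automorphism, of one algebra, in one characteristic. Here the three restrictions will be removed, with the following outcome (Theorems \ref{th:table} and \ref{th:main}).

\smallskip

\emph{A finite-dimensional simple Jordan superalgebra with nonzero odd part embeds in the semisimplification of some Jordan algebra if and only if it is special or is one of
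\begin{equation}\label{eq:four}
K_{10}\quad(p=5),\qquad H_3(B(1,2)),\ \ K_{16},\ \ H_3(B(4,2))\quad(p=3).
\end{equation}
Each of these four is the semisimplification of $\alb$ for exactly one conjugacy class of automorphisms of order $p$.}

\smallskip

The superalgebra denoted here by $K_{16}$ appears to be new. It is simple and exceptional, and its even part is semisimple. Nevertheless, it is absent from the classification of such superalgebras by Racine and Zelmanov \cite{RZ} (restated, for instance, in \cite{Pan}), whose exceptional members have dimension $9$, $10$, $12$ or $21$. That classification will therefore be proved again, and $K_{16}$ turns out to be the only omission (Theorem \ref{th:class}). The earlier object closest to $K_{16}$ seems to be the Lie superalgebra $\mathfrak{el}(5;3)$ of \cite{BGL09}, which Elduque \cite{Eld09} built from a sixteen-dimensional orthogonal triple system (see Remark \ref{re:el}).

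\smallskip

Sections \ref{se:Rep} and \ref{se:Albert} will collect what is needed on semisimplification and on the Albert algebra, and $K_{16}$ will be constructed in Section \ref{se:K16}. Section \ref{se:class} contains the amended classification. All automorphisms of order $p$ of $\alb$ will be dealt with in Section \ref{se:table}, and arbitrary Jordan algebras in Section \ref{se:arbitrary}.

\smallskip

In what follows, \emph{$\FF$ is an algebraically closed field of characteristic $p>2$}. A superalgebra is Jordan if its Grassmann envelope is a Jordan algebra. It is \emph{special} if it embeds in $E^+$ for an associative superalgebra $E$, and \emph{exceptional} otherwise. Left multiplication by $a$ is denoted by $\ell_a$.

\section{From Jordan algebras to Jordan superalgebras}\label{se:Rep}

\subsection{Semisimplification}

Let $\cX$ be a vector space, of any dimension, with an operator $\sigma$ such that $\sigma^p=1$. Put $\delta=\sigma-1$, so that $\delta^{p-1}=1+\sigma+\cdots+\sigma^{p-1}$. Then $\cX$ is a direct sum of Jordan blocks $L_i$ of lengths $i\leq p$. Following \cite[Appendix A]{EEK}, define a superspace $\sem(\cX)=\sem(\cX,\sigma)$ by
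\[
\sem(\cX)\subo=\ker\delta/(\ker\delta\cap\im\delta),\qquad
\sem(\cX)\subuno=(\ker\delta\cap\im\delta^{p-2})/\im\delta^{p-1}.
\]
Each block $L_1$ contributes one even dimension, and each block $L_{p-1}$ one odd dimension. In finite dimension, $\sem(\cX)$ is the component in $\mathsf{sVec}$ of the image of $\cX$ in the Verlinde category $\mathsf{Ver}_p$. We call it the \emph{semisimplification} of $\cX$. The following facts come from \cite[\S 2 and Appendix A]{EEK}.
\begin{itemize}
\item $\sem$ is an additive functor. Equivariant multilinear maps induce even multilinear maps, compatibly with composition and, under the sign rule, with permutations. Hence multilinear identities pass to their super versions.
\item If $\sigma$ is an automorphism of an algebra $\cX$, multiplication by the class of $u\in\ker\delta$ in $\sem(\cX)$ is the map induced by $\ell_u$.
\item Nondegenerate invariant bilinear forms on finite-dimensional spaces induce nondegenerate forms.
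\end{itemize}
The first two hold in any dimension, because $\cX$ is the directed union of its finite-dimensional invariant subspaces and $\sem$ commutes with directed limits.

\begin{lemma}\label{le:Jordan}
If $\sigma$ is an automorphism of a Jordan algebra $\cJ$ with $\sigma^p=1$, then $\sem(\cJ)$ is a Jordan superalgebra. Every special Jordan superalgebra embeds in one of this form.
\end{lemma}

\begin{proof}
Commutativity and the fully linearized Jordan identity pass to $\sem(\cJ)$. This suffices for $p>3$. For $p=3$, expand the Jordan identity at an element $\sum\gamma_i\otimes a_i$ of the Grassmann envelope. The only terms not covered by the linearization are $\gamma_i^3\otimes[\ell_{a_i},\ell_{a_i^2}]$ with $a_i$ even. They vanish because $a_i$ is the class of some $u\in\ker\delta$, and $[\ell_u,\ell_{u^2}]=0$.

A special superalgebra embeds in $\End(W)^+$ for some superspace $W$. Let $\cX=W\subo\oplus(W\subuno\otimes L_{p-1})$. Decomposing $\End(\cX)$ into four blocks, and using $\sem(\End(L_{p-1}))=\FF$, we see that the action of $\sem(\End(\cX))$ on $\sem(\cX)=W$ identifies it with $\End(W)$.
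\end{proof}

\subsection{Peirce relations}

Let $e$ be an even idempotent of a Jordan superalgebra $A$, with Peirce decomposition $A=A^1\oplus A^{1/2}\oplus A^0$. For $a\in A^1\oplus A^0$, let $\hat a$ be the restriction of $2\ell_a$ to $A^{1/2}$. For $x,y\in A^{1/2}$, write $xy=g(x,y)+g'(x,y)$, with $g(x,y)\in A^1$ and $g'(x,y)\in A^0$. The classical relations \cite[Chapter III]{Jac68}, applied to the Grassmann envelope, give the following.

The map $a\mapsto\hat a$ restricts to homomorphisms $A^1\to\End(A^{1/2})^+$ and $A^0\to\End(A^{1/2})^+$ with supercommuting images. For even $a\in A^1$ and odd $x,y,z\in A^{1/2}$,
\begin{gather}
2a\,g(x,y)=g(\hat ax,y)+g(x,\hat ay),\qquad g'(\hat ax,y)=g'(x,\hat ay),\label{eq:P2}\\
\cyc\hat g(x,y)z=\cyc\hat g'(x,y)z.\label{eq:P3}
\end{gather}
Equation \eqref{eq:P2} also holds with the roles of $A^1$ and $A^0$ exchanged and, with signs, for all parities. In particular, $A^{1/2}$ together with the values of $g$ and $g'$ spans an ideal.

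\section{The Albert algebra and the spin group}\label{se:Albert}

The trace $T$ of $\alb=H_3(\OO)$ satisfies $T(1)=3$, and $T(xy)$ is a nondegenerate associative form. The linearized Cayley--Hamilton equation holds over $\mathbb{Z}[\frac12]$, and hence over $\FF$:
\begin{multline}\label{eq:CH}
\cyc\Bigl(2(xy)z-2T(x)yz+\bigl(T(x)T(y)-T(xy)\bigr)z\Bigr)\\
=\Bigl(2T((xy)z)-\cyc T(x)T(yz)+T(x)T(y)T(z)\Bigr)1.
\end{multline}
A unital Jordan superalgebra will be said to have \emph{degree $3$} if it has an even linear form $T$, with $T(1)=3$ and $T(xy)$ nondegenerate and associative, that satisfies the super version of \eqref{eq:CH}. By Section \ref{se:Rep}, \emph{$\sem(\alb,\sigma)$ is zero or has degree $3$.}

For a space $V$ with a nondegenerate symmetric form, let $\cJ(V)=\FF e\oplus V$ be the Jordan algebra with unity $e$ and $uv=(u,v)e$. It is simple unless $\dim V=1$. The Peirce decomposition for a primitive idempotent $f\in\alb$ is
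\[
\alb=\cJ(V)\oplus S\oplus\FF f,\qquad\dim V=9,\quad\dim S=16.
\]
Here $T(e)=2$, $T(f)=1$ and $T(V)=0$. The stabilizer of $f$ in $\Aut(\alb)$ is $\Spin(V)$, and $S$ is its spin module \cite[Chapter IX]{Jac68}.

Every unipotent element of $\mathrm{SO}(V)$ has a unique unipotent lift $\sigma\in\Spin(V)$, of the same order. Suppose that $V=V'\perp(U\oplus U^*)$, with $V'$, $U$, $U^*$ invariant and $U$, $U^*$ totally isotropic. Then
\begin{equation}\label{eq:spin}
S\cong S'\otimes\textstyle\bigwedge U,
\end{equation}
where $S'$ is the spin module for $V'$. As $\Spin_3=\mathrm{SL}_2$ and $\Spin_5=\mathrm{Sp}_4$, we have $S'=L_2$ for $V'=L_3$, and $S'=L_4$ for $V'=L_5$ and $p\geq5$.

\begin{lemma}\label{le:spin}
Let $\sigma\in\Spin(V)$ with $\sigma^p=1$. Assume that $\sem(V)$ is even, of dimension $n\neq1$, and that $M=\sem(S)$ is odd and nonzero. Then $\sem(\alb)$ is simple, with even part $\cJ(\sem(V))\oplus\FF f$ and odd part $M$. The Clifford algebra of $\sem(V)$ acts on $M$ by $v\mapsto\hat v$, each $\hat v$ is self-adjoint for a nondegenerate alternating form $\beta$, and
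\begin{equation}\label{eq:mult}
\begin{gathered}
ex=fx=\tfrac12x,\qquad vx=\tfrac12\hat vx,\\
xy=\beta(x,y)\bigl(f+\tfrac12e\bigr)+\tfrac12\sum_{i=1}^n\beta(\hat v_ix,y)v_i,
\end{gathered}
\end{equation}
for $x,y\in M$, where $v_1,\ldots,v_n$ is an orthonormal basis of $\sem(V)$.
\end{lemma}

\begin{proof}
The even part and its action are clear from Section \ref{se:Rep}. Put $\beta(x,y)=\frac12T(xy)$. For even $a$, associativity of $T$ gives $T(a(xy))=\beta(\hat ax,y)=\beta(x,\hat ay)$, and this yields \eqref{eq:mult}. As $\beta$ is nondegenerate, a nonzero ideal contains a nonzero even element, and hence $e$ or $f$. So it contains $M$ and $MM$, which projects nontrivially on both simple ideals of the even part.
\end{proof}

\section{A sixteen-dimensional Jordan superalgebra}\label{se:K16}

Let $p=3$, and let $V_6$ be a nondegenerate quadratic space of dimension $6$. Let $M$ be the irreducible module for $\Cl(V_6)\cong\Mat_8(\FF)$. Up to scalars, $M$ has a unique nonzero bilinear form $\beta$ for which all $\hat v$, $v\in V_6$, are self-adjoint, and this form is alternating. Define
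\[
K_{16}=\bigl(\cJ(V_6)\oplus\FF f\bigr)\oplus M,
\]
with odd part $M$ and multiplication \eqref{eq:mult}. Rescaling $\beta$ does not change the isomorphism class.

\begin{theorem}\label{th:K16}
$K_{16}$ is an exceptional simple unital Jordan superalgebra of dimension $(8|8)$. It is the semisimplification of $\alb$ for the element $\sigma\in\Spin(V)$ of order $3$ such that $V=L_3\oplus6L_1$.
\end{theorem}

\begin{proof}
By \eqref{eq:spin}, with $U=3L_1$, we have $S=8L_2$. So $\sem(V)$ has dimension $(6|0)$ and $\sem(S)$ has dimension $(0|8)$. By Lemmas \ref{le:Jordan} and \ref{le:spin}, $\sem(\alb)$ is a simple Jordan superalgebra, isomorphic to $K_{16}$.

Suppose that $K_{16}\subseteq E^+$ with $E$ associative. In the rest of the proof, juxtaposition is the product of $E$. The idempotents $e$ and $f$ are orthogonal in $E$, and any $x\in M$ is the sum of $x'=fxe$ and $x''=exf$. For $a\in\cJ(V_6)$ we have $(\hat ax)'=x'a$ and $(\hat ax)''=ax''$. The Jordan product of $x,y\in M$ is $g(x,y)+\beta(x,y)f$, so
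\[
x'y''-y'x''=2\beta(x,y)f,\qquad x''y'-y''x'=2g(x,y).
\]
All $\hat v$ are self-adjoint for the bilinear map $(x,y)\mapsto x'y''$. By the uniqueness of $\beta$, we get $x'y''=\beta(x,y)c$ for some $c\in E$, and the first equation gives $c=f$. In particular, $x\mapsto x'$ is one-to-one. Multiplying the second equation by $z'$ on the left now gives
\[
2\hat g(x,y)z=\beta(z,x)y-\beta(z,y)x .
\]
As operators on $z$, the right-hand sides span a space of dimension $\binom82=28$. The left-hand sides span a space of dimension at most $\dim\cJ(V_6)=7$, a contradiction.
\end{proof}

The same count, with $\binom42>5$, gives the known fact that $K_{10}$ is exceptional.

\begin{remark}\label{re:el}
The even part of $\mathfrak{el}(5;3)$ is $\mathfrak{sl}_2\oplus\mathfrak{so}_9$, and its odd part is the tensor product of the natural and the spin modules \cite{BGL09,Eld09}. A diagonal $\mathfrak{sl}_2\subseteq\mathfrak{sl}_2\oplus\mathfrak{so}_3$ defines a short grading whose outer components have dimension $(8|8)$. So one expects $\mathfrak{el}(5;3)$ to be the Tits--Kantor--Koecher superalgebra of $K_{16}$. This is neither proved nor used here.
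\end{remark}

\section{Simple Jordan superalgebras with semisimple even part}\label{se:class}

From \cite{RZ} we take only the examples. These include the matrix superalgebras $M_{r|r'}^+$ and $\Josp_{r|2r'}$, with even parts $\Mat_r(\FF)^+\oplus\Mat_{r'}(\FF)^+$ and $H_r(\FF)\oplus H_{r'}(\Mat_2(\FF))$, and $Q_r^+$ and $P_r$, with even part $\Mat_r(\FF)^+$. With $\dim V_4=4$, the even part of $K_{10}$ is $\cJ(V_4)\oplus\FF$. For $p=3$ it is replaced by its nonunital simple ideal $K_9$, with even part $\cJ(V_4)$.

\begin{theorem}\label{th:class}
Let $A$ be a finite-dimensional simple Jordan superalgebra with $A\subuno\neq0$ and $A\subo$ semisimple. Then $A$ is isomorphic to one of the following:
\begin{enumerate}
\item $M_{r|r'}^+$, $\Josp_{r|2r'}$, $Q_r^+$, $P_r$, the superalgebra of a superform, $D_t$, or the Kaplansky superalgebra $K_3$;
\item $K_{10}$, with $p>3$;
\item $K_9$, $H_3(B(1,2))$, $H_3(B(4,2))$ or $K_{16}$, with $p=3$.
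\end{enumerate}
\end{theorem}

The superalgebras in (1) are special (see \cite{She91} for $D_t$ and $K_3$). The two superalgebras of hermitian matrices in (3) are exceptional \cite{She97}.

We will use the structure of a finite-dimensional simple Jordan algebra $B$ \cite{Jac68}. According as its capacity $r$ is $1$, $2$ or at least $3$, it is $\FF$, some $\cJ(V)$, or $H_r(D)$ for a composition algebra $D$. Its generic trace $T_B$ defines a nondegenerate associative form, and $B$ is spanned by the elements whose square is the unity. The proof of Theorem \ref{th:class} is divided into two cases.

\subsection{Either $A$ is not unital or $A\subo$ is not simple}

Write $A\subo=B\oplus B'$, where $B$ is a simple ideal with unity $e$. Since $e$ is not a unity of the simple superalgebra $A$, the Peirce space $A^{1/2}$ is nonzero. It is odd, and it generates $A$ as an ideal, so $M:=A\subuno=A^{1/2}$. This applies to every simple ideal of $A\subo$. The Peirce decomposition relative to their unities then shows that there are at most two. Thus $B'$ is zero, or simple with unity $e'$.

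Put $\beta=T_B\circ g$ and $\beta'=T_{B'}\circ g'$. Choose frames $e_1,\ldots,e_r$ of $B$ and $e'_1,\ldots,e'_{r'}$ of $B'$, and let $M_{ij}=\hat e_i\hat e'_jM$. If $B'=0$, take $\beta'=0$, $r'=1$ and $\hat e'_1=\id$.

\begin{lemma}\label{le:forms}
All operators $\hat a$, $a\in A\subo$, are self-adjoint for $\beta$ and $\beta'$, and
\begin{equation}\label{eq:g}
T_B(a\,g(x,y))=\beta(\hat ax,y),\qquad T_{B'}(a'g'(x,y))=\beta'(\hat a'x,y)
\end{equation}
for $a\in B$ and $a'\in B'$. The spaces $M_{ij}$ are mutually orthogonal, of the same dimension $d$. The form $\beta$ is nondegenerate, and $\beta'=\lambda\beta$. Here $\lambda=0$ if and only if $B'=0$, and $\lambda=1$ if $d>2$.
\end{lemma}

\begin{proof}
Let $a\in B$ with $a^2=e$. Applying \eqref{eq:P2} twice gives $2a(a\,g(x,y))=g(x,y)+g(\hat ax,\hat ay)$. Taking traces, $\hat a$ is an isometry of $\beta$. As $\hat a^2=\id$, it is self-adjoint. Such elements span $B$, so \eqref{eq:P2} and symmetry give the first assertion and \eqref{eq:g}. The $M_{ij}$ are then orthogonal. They are permuted transitively by products of the isometries just considered, for $B$ and $B'$.

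On $M_{11}$, \eqref{eq:g} gives $g=\beta e_1$ and $g'=\beta'e'_1$. So \eqref{eq:P3} reads $\cyc(\beta-\beta')(x,y)z=0$ there. If $d>2$, taking $z$ outside the span of $x,y$ gives $\beta=\beta'$. Also $\beta\neq0$, since otherwise $M\oplus B'$ would be an ideal, and likewise $\beta'\neq0$ if $B'\neq0$. If $d=2$, the two alternating forms are proportional on $M_{11}$. In either case $\beta'=\lambda\beta$ on $M$. The radical of $\beta$ is then an ideal of $A$, so it is zero.
\end{proof}

If $r=r'=1$, then $xy=\beta(x,y)(e+\lambda e')$, with the last term omitted if $B'=0$. So $A$ is $K_3$, $D_\lambda$, or the superalgebra of a superform.

Otherwise we may assume $r\geq2$. Let $W$ be the Peirce space of $B$ attached to $e_1,e_2$. Choose a basis $w_1,\ldots,w_m$ of $W$ with $w_iw_j=\delta_{ij}(e_1+e_2)$.

\begin{lemma}\label{le:Fierz}
Either $d=2$, $m\leq4$ and $\lambda=-m/2$; or $p=3$, $m=5$, $d=4$ and $\lambda=1$.
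\end{lemma}

\begin{proof}
Put $M_+=M_{11}$ and $M_-=M_{21}$. Then $N=M_+\oplus M_-$ is a module for the Clifford algebra of $\FF(e_1-e_2)\oplus W$. This algebra is semisimple, and its irreducible modules have dimension $2^{\lfloor(m+1)/2\rfloor}$.

For $x\in M_+$ and $z\in M_-$, \eqref{eq:g} gives $g'(x,z)=0$ and $g(x,z)=\frac12\sum_i\beta(\hat w_ix,z)w_i$. So, for $x,y\in M_+$ and $z\in M_-$, equation \eqref{eq:P3} becomes
\[
\sum_i\bigl(\beta(y,\hat w_iz)\hat w_ix-\beta(x,\hat w_iz)\hat w_iy\bigr)=2\lambda\beta(x,y)z .
\]
The operator $u\mapsto\beta(y,u)x-\beta(x,u)y$ on $M_+$ has trace $-2\beta(x,y)$, and these operators span the self-adjoint ones. We obtain an identity of Fierz type:
\begin{equation}\label{eq:F}
\sum_{i=1}^m\hat w_i\,\varphi\,\hat w_i=-\lambda\,\trace(\varphi)\,\id_{M_-}
\quad\text{for all self-adjoint }\varphi\in\End(M_+).
\end{equation}
With $\varphi=\id$, it gives $m=-\lambda d$ in $\FF$. If $d=2$, then $\dim N=4$ forces $m\leq4$, and we are done. So let $d\geq4$ and $\lambda=1$.

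A minimal nonzero nondegenerate submodule $N'$ of $N$ is irreducible, or a sum of two totally isotropic irreducible submodules. So $\dim(N'\cap M_+)$ is a power of $2$. Applying \eqref{eq:F} to the orthogonal projection $\pi$ onto $N'$, we see that $m\pi$ is a nonzero scalar on $M_-$. Hence $N'=N$. If $N$ is reducible, let $\theta$ act as $1$ and $-1$ on its two summands. This operator is skew-adjoint and commutes with the Clifford algebra.

The operators $\hat w_1\cdots\hat w_k$ ($k=4,8$) and $\theta\hat w_1\cdots\hat w_k$ ($k=2$), when defined, are invertible and self-adjoint, and they preserve $M_\pm$. Let $\varphi$ be one of them, with $k<m$. Its trace on $M_+$ is zero, because it anticommutes with $\hat w_k\hat w_{k+1}$. Also $\sum_i\hat w_i\varphi\hat w_i=(m-2k)\varphi$. So \eqref{eq:F} gives, modulo $p$,
\[
m\equiv8\ \text{ if }m\geq5,\qquad m\equiv16\ \text{ if }m\geq9,\qquad
m\equiv4\ \text{ if $m\geq3$ and $N$ is reducible.}
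\]
No two of these congruences are compatible. Recall that $\dim N=2d\geq8$.

If $N$ is reducible, then $m\geq3$, so $m=4$ and $d=4$, contradicting $m\equiv-d$. Hence $N$ is irreducible, $5\leq m\leq8$ and $m\equiv8$. If $m=8$, then $d=8$, again contradicting $m\equiv-d$. Only $m=5$, $p=3$, $d=4$ remains.
\end{proof}

\begin{remark}
For $K_{16}$, equation \eqref{eq:F} is easy to verify directly. The self-adjoint operators on $M_+$ are spanned by the identity and the five products of four distinct $\hat w_i$. For these, \eqref{eq:F} reads $5=-4$ and $5-8=0$, and both equalities hold precisely in characteristic $3$.
\end{remark}

We can now list the possible even parts.

Suppose that $r'=1$. If $r=2$, then $1\leq m\leq5$, and $B'=0$ exactly when $m=p=3$. If $r\geq3$, then $B=H_r(D)$ with $m=\dim D\in\{1,2,4\}$, and $B'=\FF$.

Suppose that $r'\geq2$, and define $m'$ from $B'$ in the same way. Lemma \ref{le:Fierz} also holds with $m'$ and $\lambda^{-1}$. The space $\bigoplus_{i,j\leq2}M_{ij}$, of dimension $4d$, is a module for the tensor product of the two Clifford algebras. This excludes $m=m'=5$, so $d=2$, and it then excludes $m,m'\geq3$. As $mm'=4$ in $\FF$, the pair $(m,m')$ is $(1,4)$, $(2,2)$, $(4,1)$ or $(1,1)$. In the last case, \eqref{eq:P3} for $x\in M_{11}$, $y\in M_{12}$, $z\in M_{21}$ reads
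\[
\beta(\hat w_1z,x)\hat w_1y=\lambda\beta(\hat w'_1x,y)\hat w'_1z .
\]
This fails for $y=\hat w'_1x\neq0$ and a suitable $z$.

Each remaining pair $(B,B')$ occurs for one of $\Josp_{r|2r'}$, $\Josp_{r'|2r}$, $M^+_{r|r'}$, $K_{10}$, $K_9$, $K_{16}$. So it suffices to show that the pair determines $A$.

The space $M$, of dimension $rr'd$, is a module for the tensor product of the unital special envelopes of $B$ and $B'$. These are Clifford algebras in capacity $2$, and $\Mat_r(D)$ for $H_r(D)$ with $r\geq3$. The irreducible modules are permuted transitively by $\Aut(B)\times\Aut(B')$: use $-\id_V$ on $\cJ(V)$, and the transposition on $\Mat_r(\FF)^+$. Comparing dimensions, $M$ is irreducible except in two cases, where it has length $2$.
\begin{itemize}
\item $m=r'=1$. Here there is only one irreducible module.
\item $m=2$. Here no irreducible module is self-dual, so $M$ is the sum of an irreducible module and its dual.
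\end{itemize}
Thus $M$ is determined up to automorphisms of $A\subo$. Two choices of $\beta$ differ by an invertible self-adjoint module endomorphism. This has a square root which is a polynomial in it, so the two forms are isometric. Finally, $\lambda$ is given by Lemma \ref{le:Fierz}, and the product on $M$ by \eqref{eq:g}.

\subsection{$A$ is unital and $A\subo$ is simple}

Write $M=A\subuno$, and let $r$ be the capacity of $A\subo$. If $r=1$, then $A$ is the superalgebra of a superform.

\smallskip

\emph{Capacity $r\geq3$.} We use the super version of Jacobson's coordinatization theorem (\cite[Chapter III]{Jac68}, \cite{LS05}). It gives $A\cong H_r(D,*)$, where $D$ is an alternative superalgebra with a superinvolution whose symmetric elements lie in the nucleus. Here $D$ is $*$-simple, $D\subuno\neq0$, and $D\subo$ is a composition algebra with its standard involution.

If $D$ is not simple, then $D=E\oplus E^*$ with $E$ simple, associative and $E\subo=\FF$. So $E=Q_1$ and $A\cong Q_r^+$.

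Let $D$ be simple and associative. It is not of type $Q$. Indeed, an odd central element $\xi$ with $\xi^2=1$ would satisfy $\xi^*=\pm\xi$, giving $1=(\xi^2)^*=-1$. So $D=M_{1|1}$, and $*$ exchanges the diagonal idempotents. This determines $*$ up to isomorphism, and $A\cong P_r$.

Let $D$ be simple and not associative. By Shestakov's theorem \cite{She97}, $p=3$ and $D$ is $B(1,2)$, $B(4,2)$, or a twisted superalgebra of vector type. In the last case $D\subo$ is commutative and has a nonzero derivation, which is impossible here. So $r=3$ and $D$ is $B(1,2)$ or $B(4,2)$. Now $D\subuno$ generates $D$ and is irreducible under $\Aut(D)$, so the nucleus has no odd part. Hence $*$ is $-\id$ on $D\subuno$, and it is the standard superinvolution.

\smallskip

\emph{Capacity $2$.} Here $A\subo=\cJ(V)$, with an orthonormal basis $v_1,\ldots,v_n$ of $V$, $n\geq2$. Write $\ell_j=\ell_{v_j}$ and $[n]=\{1,\ldots,n\}$. The operators $2\ell_j^2-\id$ are commuting automorphisms of $A$ with square $\id$. For $I\subseteq[n]$, let $A_I$ be their joint eigenspace with eigenvalue $1$ exactly for $j\in I$, and let $M_I=M\cap A_I$. Then
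\[
1\in A_{[n]},\qquad v_j\in A_{\{j\}},\qquad A_IA_K\subseteq A_{(I\triangle K)^c}.
\]
As $\ell_j^3=\ell_j$, the map $\ell_j$ kills $M_I$ if $j\notin I$, and is a bijection $M_I\to M_{I^c\cup\{j\}}$ if $j\in I$. The automorphisms $2\ell_v^2-\id$ with $v=(v_i+v_j)/\sqrt2$ show that $d_k=\dim M_I$ depends only on $k=|I|$. Thus $d_k=d_{n+1-k}$ for $k\geq1$. Moreover, $M_IM_K=0$ unless $I=K$ or $I\triangle K=[n]\setminus\{j\}$ for some $j$.

For a fixed $j$, the Peirce $\frac12$-space of $e_+=\frac12(1+v_j)$ is $W\oplus N$, where $W=v_j^\perp$ and $N=\bigoplus_{L\not\ni j}M_L$. The other two Peirce spaces add up to the subalgebra $\bigoplus_{I\ni j}A_I$, in which $v_j$ is central. For odd $x,y,z$, the linearized Jordan identity gives, in terms of associators,
\begin{equation}\label{eq:J}
(xy,v_j,z)+(yz,v_j,x)+(zx,v_j,y)=0 .
\end{equation}

We claim that $M_IM_K=0$ whenever $I$ and $K$ share an element $j$. Otherwise, multiplying by $v_j$ if necessary, we find $x,y\in M_I$ with $xy=1$. Put $\bar x=v_jx$ and $\bar y=v_jy$. Replacing $x,y$ by $\bar x,\bar y$ if necessary, assume $k=|I|\leq(n+1)/2$.

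For $z\in N$, equation \eqref{eq:J} applied to $\bar x,y,z$ gives $z=(yz)x+(z\bar x)\bar y\in Wx+W\bar y$. So
\[
2\binom{n-1}{k}\leq\dim N\leq(k-1)+(n-k)=n-1,
\]
where the first inequality holds because $d_k\geq2$. This forces $n=3$, $k=2$ and $\dim(W\oplus N)=4$. But the odd elements $\xi=e_+x$ and $\eta=e_+y$ satisfy $\xi\eta=e_+$. So $\hat\xi\hat\eta-\hat\eta\hat\xi=2\,\id$ on $W\oplus N$, and taking ordinary traces gives $8=0$. The claim follows.

Apart from $M_\emptyset M_\emptyset\subseteq\FF1$, the only products left are $M_IM_K\subseteq\FF v_j$, with $[n]$ the disjoint union of $I$, $K$ and $\{j\}$. If these all vanish, then $\bigoplus_{I\neq\emptyset}M_I$ is an ideal. So $M=M_\emptyset$, and $A$ is the superalgebra of a superform.

Otherwise take such $I,K,j$, and $x\in M_I$, $y\in M_K$ with $xy=v_j$. For $z\in N$ we have $yz,zx\in\FF1+\FF v_j$, so \eqref{eq:J} gives $z\in\FF x+\FF y$. Hence
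\[
\sum_k\binom{n-1}{k}d_k=\dim N=2,\qquad |I|+|K|=n-1 .
\]

If $n\geq4$, then $d_k=0$ for $1\leq k\leq n-2$. So $\{|I|,|K|\}=\{0,n-1\}$ and $d_2=d_{n-1}\neq0$, a contradiction.

If $n=2$, we may assume $x\in M_\emptyset$, $y\in M_{\{2\}}$ and $xy=v_1$. Put $y_0=v_2y\neq0$ and $y_1=v_1y_0$. Since $xy_0=v_1x=0$, the linearization of $[\ell_a,\ell_{a^2}]=0$ at $x,y_0,v_1$ says that $\ell_x$ and $\ell_{y_1}$ supercommute. But $y_1(xy)=y_0\neq0$ while $y_1y=0$, a contradiction.

So $n=3$, and $(d_0,d_1,d_2,d_3)$ is $(0,1,0,1)$ or $(1,0,1,0)$. In the first case, $M$ has the basis $y_0,v_1y_0,v_2y_0,v_3y_0$, with $y_0\in M_{[3]}$, and this determines the bimodule $M$. In the second, take $0\neq y_1\in M_{\{2,3\}}$, and put $y_2=v_3y_1$ and $y_3=v_2y_1$. The bimodule is determined by the scalar $c$ with $v_1y_2=cy_3$. The Jordan identity gives $\ell_2\ell_1\ell_3+\ell_3\ell_1\ell_2=0$, whence $c^2=-1$. The sign of $c$ is changed by $v_1\mapsto-v_1$.

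In both cases, the product on $M$ amounts to a nonzero map to $V$ from a three-dimensional space, namely $\bigwedge^2(\bigoplus_{|I|=1}M_I)$ or $M_\emptyset\otimes(\bigoplus_{|I|=2}M_I)$. This map commutes with the derivations $[\ell_i,\ell_j]$, which act irreducibly on $V$. By Schur's lemma it is unique up to a scalar, which is absorbed by rescaling $M$. So there are at most two such superalgebras, and they must be $Q_2^+$ and $P_2$. This proves Theorem \ref{th:class}.\qed

\section{The automorphisms of order $p$ of $\alb$}\label{se:table}

The unipotent classes of $\Aut(\alb)$, a group of type $F_4$, are denoted by their usual labels. Let $J^{0|2}$ be the superalgebra of a nondegenerate superform on a space of dimension $(0|2)$.

\begin{theorem}\label{th:table}
Let $\sigma\in\Aut(\alb)$ have order $p$. Then $\sem(\alb,\sigma)$ has nonzero odd part exactly in the following nine cases, and it is simple in all of them.
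\[
\begin{array}{c|c|l|c|c}
p&\text{class of }\sigma&\text{Jordan blocks on }\alb&\text{dimension}&\sem(\alb,\sigma)\\ \hline
3&A_1&2^6,1^{15}&(15|6)&H_3(B(4,2))\\
3&\tilde A_1&3,2^8,1^8&(8|8)&K_{16}\\
3&A_1+\tilde A_1&3^3,2^6,1^6&(6|6)&H_3(B(1,2))\\
3&A_2+\tilde A_1&3^7,2^2,1^2&(2|2)&D_2\\ \hline
5&A_2+\tilde A_1&4^2,3^3,2^4,1^2&(2|2)&D_2\\
5&\tilde A_2+A_1&5,4^2,3^3,2^2,1&(1|2)&J^{0|2}\\
5&B_2&5,4^4,1^6&(6|4)&K_{10}\\
5&C_3(a_1)&5^2,4^2,3,2^2,1^2&(2|2)&D_2\\ \hline
7&C_3&7^2,6^2,1&(1|2)&J^{0|2}
\end{array}
\]
\end{theorem}

\begin{proof}
The first three columns are taken from Lawther \cite[Tables 3 and 5]{Law95}. They list all the classes of order $p$ having a block of length $p-1$ on $\alb$. For $p\geq5$, add a block $L_1$ to those on the $26$-dimensional module. For $p=3$, the seven classes of order $3$ lie in the classes $A_1$, $2A_1$, $3A_1$, $A_2+2A_1$, $A_2$, $2A_2$, $2A_2+A_1$ of $E_6$, whose $27$-dimensional module is $\alb$. The first four appear above, and the last three have blocks $3^6,1^9$ or $3^9$.

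Each Jordan type in the table thus belongs to a single class, and it suffices to treat one automorphism of each type.

For $p=3$, there are automorphisms of $\OO$ with blocks $2^2,1^4$ and $3,2^2,1$, for which $\sem(\OO)$ is $B(4,2)$ and $B(1,2)$ respectively \cite{DES}. Letting them act entrywise on $\alb$ gives $\sem(\alb)=H_3(\sem(\OO))$, and hence the first and third rows. The second row is Theorem \ref{th:K16}. A superalgebra of degree $3$ and dimension $(1|2)$ is $J^{0|2}$, because its trace form is nondegenerate.

The remaining four rows come from $\Spin(V)$, by means of \eqref{eq:spin}:
\[
\begin{array}{c|c|c|l}
p&V'&U&S\\ \hline
3&L_3&L_3&4L_3\oplus2L_2\\
5&L_3&L_3&2L_4\oplus4L_2\\
5&L_5&L_2&L_5\oplus2L_4\oplus L_3\\
5&L_5&2L_1&4L_4
\end{array}
\]
Lemma \ref{le:spin} applies to all of them. In the first three, $n=0$ and $\dim M=2$, so \eqref{eq:mult} defines $D_{1/2}\cong D_2$. In the last, $\sem(\alb)$ is simple with even part $\cJ(V_4)\oplus\FF$, so it is $K_{10}$ by Theorem \ref{th:class}.
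\end{proof}

The row $B_2$ is the main theorem of \cite{EEK}, obtained here without machine computation of the Jordan blocks.

\section{From arbitrary Jordan algebras to exceptional superalgebras}\label{se:arbitrary}

In this section, $A$ is a finite-dimensional \emph{exceptional simple} Jordan superalgebra with $A\subuno\neq0$. Nothing is assumed about $A\subo$.

\begin{lemma}\label{le:deg3}
If $A$ has degree $3$, then it is one of the superalgebras in \eqref{eq:four}.
\end{lemma}

\begin{proof}
If $A\subo$ is not semisimple, it has an ideal $I\neq0$ with $I^2=0$. For $x=y=z\in I$, equation \eqref{eq:CH} reads $3T(x)^2x=T(x)^31$. So $T(I)=0$, contradicting nondegeneracy. Hence Theorem \ref{th:class} applies. Now $K_9$ is not unital, and $K_{10}$ has degree $3$ only if $p=5$ \cite{McC05,Eld11}.
\end{proof}

For $p>3$, this lemma is contained in \cite{Eld11}.

\begin{lemma}\label{le:sub}
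If $A$ is a subalgebra of $\tilde A=\sem(\alb,\sigma)$, then $A$ has degree $3$.
\end{lemma}

\begin{proof}
The radical of the form $T(xy)$ on $A$ is an ideal. If it is all of $A$, then $T(A)=T(A^2)=0$. In that case \eqref{eq:CH} says that $x\mapsto-2\ell_x$ is a homomorphism $A\to\End(A)^+$. It is nonzero, so $A$ would be special.

Thus the form is nondegenerate on $A$. Let $u$ be the orthogonal projection of $1$ on $A$. Then $T((ux)y)=T(u(xy))=T(xy)$ for $x,y\in A$, so $u$ is a unity of $A$. By Theorem \ref{th:table}, $\tilde A$ is simple. If $u\neq1$, the Peirce space $\tilde A^{1/2}$ of $u$ is nonzero, and $a\mapsto\hat a$ embeds $A$ in $\End(\tilde A^{1/2})^+$. Hence $u=1$, and the restriction of $T$ has the required properties.
\end{proof}

We need Zelmanov's prime theorem \cite{Zel83,MZ88} in the following form. A prime Jordan algebra $\cJ\neq0$ without nonzero nil ideals is nondegenerate, and it satisfies one of these conditions:
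\begin{itemize}
\item[(H)] $\cJ$ embeds in its special universal envelope $(\cU,*)$. It has an ideal $I\neq0$ which is the set of symmetric elements of the associative subalgebra $\cR\subseteq\cU$ generated by $I$. (One takes for $I$ the values of the hermitian, or tetrad-eating, ideal.)
\item[(C)] The center $Z$ of $\cJ$ is a nonzero domain, over which $\cJ$ is torsion free. Over the field of fractions $K$ of $Z$, the algebra $\cJ_K=K\otimes_Z\cJ$ is an Albert algebra or the Jordan algebra of a symmetric bilinear form.
\end{itemize}

\begin{proposition}\label{pr:reduction}
Let $\cJ$ be a Jordan algebra, of any dimension, with an automorphism $\sigma$ such that $\sigma^p=1$, and let $A\subseteq\sem(\cJ)$. Then $\cJ$ has a $\sigma$-invariant prime ideal $P$ such that $(\cJ/P)_K$ is an Albert algebra, $\sigma$ acts $K$-linearly on it, and $A$ embeds in $\sem((\cJ/P)_K)$.
\end{proposition}

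\begin{proof}
As $A=A^2$, we have $A\subuno=A\subo A\subuno$. So the split null extension of $A\subo$ by $A\subuno$ is not nilpotent. Finite-dimensional nil Jordan algebras are nilpotent \cite{Jac68}, so $A\subo$ is not nil, and it contains an idempotent $e\neq0$. A homomorphism defined on $A$ is one-to-one as soon as it does not kill $e$.

Let $\Sigma\subseteq\ker\delta$ be the set of representatives of $e$. It is closed under products and under adding elements of $\im\delta^{p-1}$, and it is disjoint from $\im\delta$. By Zorn's lemma, choose an ideal $P$ maximal among those disjoint from $\Sigma$.

\smallskip

\emph{The ideal $P$ is invariant.} Otherwise, the ideals $\sigma^iP$, $0\leq i<p$, are distinct, and all are maximal in the same sense. So $P+\sigma^iP$ meets $\Sigma$ for $i\neq0$. Multiplying such elements, we get $u=a+q\in\Sigma$ with $a\in P$ and $q\in\bigcap_{i\neq0}\sigma^iP$. Then $u-\delta^{p-1}(q)=a-\sum_{i\neq0}\sigma^iq$ lies in $P\cap\Sigma$, a contradiction.

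\smallskip

\emph{The idempotent $e$ survives in $\sem(\cJ/P)$.} Otherwise, $u\equiv\delta(y)\pmod P$ for some $u\in\Sigma$ and $y\in\cJ$. Then $\sigma^ky\equiv y+ku$, and
\[
\delta^{p-1}(y^{p-1})\equiv\sum_{k=0}^{p-1}(y+ku)^{p-1}=-u^{p-1}\pmod P .
\]
So $u^{p-1}+\delta^{p-1}(y^{p-1})\in P\cap\Sigma$, a contradiction.

\smallskip

We may therefore assume $P=0$, so that every nonzero ideal meets $\Sigma$. Then $\cJ$ is prime and has no nonzero nil ideals.

\smallskip

\emph{Case \textup{(H)} cannot occur.} Extend $\sigma$ to $\cU$, and take $u\in I\cap\Sigma$. We compute in $\cU$. For $x\in I$ and $a\in\cJ$ we have $xa+ax\in I$, whence $\cR a\subseteq\cR+a\cR$. Also $u^2a=u(ua+au)-uau\in\cR$. Therefore $u^2\cR a\subseteq\cR$. By induction on the length of a word, any $z\in\cU$ satisfies $u^Nz\in\cR$ for large $N$.

If $u=\delta(z)$, then $y=u^Nz+z^*u^N$ lies in $I$, and $\delta(y)=2u^{N+1}$. This is impossible, because $u^{N+1}\in\Sigma$. So $e$ survives in the associative superalgebra $\sem(\cU)$, and $A$ would be special.

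\smallskip

\emph{Case \textup{(C)}.} The automorphism $\sigma$ extends to $\cJ_K$. Taking norms, every element of $\cJ_K$ can be written as $c^{-1}y$, with $y\in\cJ$ and $0\neq c\in Z$ fixed by $\sigma$. Suppose that $u=\delta(c^{-1}y)$ for some $u\in\Sigma$. The ideal $c\cJ$ contains some $cx\in\Sigma$, and $\delta(x)=0$ since there is no torsion. Then $(cx)u=x\delta(y)=\delta(xy)$ lies in $\Sigma\cap\im\delta$, a contradiction. So $A$ embeds in $\sem(\cJ_K)$.

If $\sigma$ acted nontrivially on $K$, the additive form of Hilbert's Theorem 90 would give $\theta\in K$ with $\delta(\theta)=1$. Then $u=\delta(\theta u)$, which has just been excluded. So $\sigma$ is $K$-linear.

Finally, if $\cJ_K=K1\oplus V$ is the algebra of a bilinear form, then $\sem(\cJ_K)=K1\oplus\sem(V)$ is the superalgebra of a superform, which is special. Hence $\cJ_K$ is an Albert algebra.
\end{proof}

\begin{theorem}\label{th:main}
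For a finite-dimensional exceptional simple Jordan superalgebra $A$ with $A\subuno\neq0$, the following conditions are equivalent:
\begin{enumerate}
\item $A$ embeds in $\sem(\cJ,\sigma)$ for some Jordan algebra $\cJ$, of any dimension, and some automorphism $\sigma$ with $\sigma^p=1$.
\item $A\cong\sem(\alb,\sigma)$ for some automorphism $\sigma$ of order $p$.
\item $A$ has degree $3$.
\item Either $p=5$ and $A\cong K_{10}$, or $p=3$ and $A$ is isomorphic to $H_3(B(1,2))$, $K_{16}$ or $H_3(B(4,2))$.
\end{enumerate}
The automorphism in \textup{(2)} is unique up to conjugation.
\end{theorem}

\begin{proof}
Theorem \ref{th:table} gives (4)$\Rightarrow$(2) and the uniqueness. Section \ref{se:Albert} gives (2)$\Rightarrow$(3), and Lemma \ref{le:deg3} gives (3)$\Rightarrow$(4). The implication (2)$\Rightarrow$(1) is trivial.

Assume (1). Let $\bar K$ be an algebraic closure of the field in Proposition \ref{pr:reduction}. Since $\FF$ is algebraically closed, $A\otimes\bar K$ is simple, and it is exceptional because it contains $A$. It therefore embeds in a semisimplification of the Albert algebra over $\bar K$. By Lemmas \ref{le:sub} and \ref{le:deg3}, it is one of the superalgebras \eqref{eq:four} over $\bar K$. In particular, $A$ is unital, $A\subo$ is semisimple, and $p$ is $3$ or $5$. Now (4) follows from Theorem \ref{th:class}.
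\end{proof}

Together with Lemma \ref{le:Jordan}, this proves the statement in the Introduction. It also shows that the construction in \cite{EEK} is essentially the only one that yields Kac's superalgebra.

\begin{corollary}
Let $p>3$. If $K_{10}$ embeds in $\sem(\cJ,\sigma)$ for some Jordan algebra $\cJ$, then $p=5$. If moreover $\cJ$ is finite-dimensional, then $(\cJ,\sigma)$ has a quotient isomorphic to $\alb$ with an automorphism in the class $B_2$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{th:main}. For the second, we have $K=\FF$ and $\cJ/P\cong\alb$ in Proposition \ref{pr:reduction}. For $p=5$, only the row $B_2$ of Theorem \ref{th:table} can contain $K_{10}$.
\end{proof}

\end{document}
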